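\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\mc}{\mathcal}
\newcommand{\vn}{v_{\rm n}}
\newcommand{\vt}{v_{\rm t}}
\def\d{\partial}

\begin{document}

\title{\textbf{Effective velocity and well-posedness\\ for water waves with odd viscosity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We study periodic surface waves on a deep two-dimensional fluid with odd viscosity, in the model of Abanov, Can, Ganeshan and Monteiro. Earlier well-posedness results concern weakly nonlinear truncations of this model. Here we treat the full free boundary problem. Following an idea of Fanelli and Vasseur for fluids of variable density, we introduce an effective velocity: the tangential velocity plus a multiple of the curvature of the surface. With this unknown we prove local well-posedness in Sobolev spaces for data of any size, including overhanging surfaces. Gravity and surface tension may vanish or have either sign, and no Rayleigh--Taylor condition is needed. We also prove that, for every smooth initial datum, the lifespan tends to infinity with the odd viscosity coefficient $\nu$: it exceeds $(\log|\nu|)^\gamma$ for any $\gamma<1$ and all large $|\nu|$.
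}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 35R35, 76B03, 76B15 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize water waves; odd viscosity; effective velocity; Rayleigh--Taylor condition; averaging; improved lifespan.}

\section{Introduction}

When the constituents of a planar fluid spin in a preferred direction, the stress tensor may contain a part which is linear in the velocity gradient and does no work. This part is called \emph{odd viscosity} \cite{Avron}. It occurs in quantum Hall fluids, in magnetised plasmas and in chiral active matter.

In a homogeneous incompressible fluid the odd force is a gradient, so it influences the motion only through the boundary conditions \cite{GA}. Free surfaces are therefore a natural place to observe it, and surface waves have been used to measure it in a colloidal fluid \cite{Soni}. This paper gives a Cauchy theory for the non-dissipative model of such waves.

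\subsection{The system of equations}

The fluid has unit density and occupies a region $\Omega(t)$ of the $(x,y)$-plane. This region is $2\pi$-periodic in $x$, infinitely deep, and bounded above by a curve $\Gamma(t)$. Let $s$ be the arclength along $\Gamma(t)$, oriented from left to right, let $\theta$ be the tangent angle, and let $\kappa=\d_s\theta$. The velocity is $\nabla\phi$, with $\phi$ bounded and periodic. Its tangential and outer normal components on $\Gamma(t)$ are $\vt$ and $\vn$. The equations are
\begin{equation}\label{eq:odd}
\left\{\begin{aligned}
&\Delta\phi=0 &&\text{in }\Omega(t),\\
&\text{normal velocity of }\Gamma(t)=\vn,\\
&\d_t\phi+\tfrac12|\nabla\phi|^2+gy-\sigma\kappa+2\nu\,\d_s\vn=0 &&\text{on }\Gamma(t).
\end{aligned}\right.
\end{equation}
Here $g\in\R$ is gravity, $\sigma\in\R$ is surface tension and $\nu\ne0$ is the odd viscosity coefficient ($\nu=-\nu_o$ in the convention of \cite{ACG}). The case $g<0$ describes a fluid hanging above a vacuum.

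The pressure $2\nu\d_s\vn$ represents the effect of a thin vortical boundary layer. Abanov, Can and Ganeshan \cite{ACG} derived it formally for weakly nonlinear waves. Abanov and Monteiro \cite{AM} obtained the fully nonlinear condition from a variational principle. We take \eqref{eq:odd} as our model and do not address its derivation.

Linear waves on a flat surface have frequencies
\[
\omega_\pm(k)=\nu k|k|\pm\sqrt{\nu^2k^4+g|k|+\sigma|k|^3}\,.
\]
Thus odd viscosity dominates both gravity and capillarity at high frequencies, and cannot be treated as a perturbation. It creates one fast branch, $\omega\sim2\nu k|k|$, and one slow branch, $\omega=O(|k|)$.

There are two difficulties in the nonlinear problem. First, the odd term does not appear in the energy, so, unlike surface tension, it gives no evident control of $\Gamma$. Yet $\d_s\vn$ contains the curvature, which must be as regular as the trace of $\phi$, up to terms that one can cancel. Second, the equation for that trace contains first-order terms of the type $\vn|\d_s|$. Taken alone, they are backward parabolic on part of the surface.

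\subsection{Previous results}

For $\nu=0$ the local theory is classical; see Wu \cite{Wu} for $g>0$, $\sigma=0$, and Ambrose and Masmoudi \cite{AmM} for $\sigma>0$ and the limit $\sigma\to0$. Without surface tension it relies on the Rayleigh--Taylor sign condition on the normal derivative of the pressure, whose failure can cause ill-posedness \cite{Ebin}.

For $\nu\ne0$, Granero-Belinch\'on and Ortega \cite{GO} derived three asymptotic models which retain the quadratic interactions. They proved well-posedness for two of them in Sobolev spaces, and for the third in spaces of analytic functions. Liu and Ambrose \cite{LA} then treated the third one in Sobolev spaces. Travelling waves for a surface model with odd viscosity are studied in \cite{AGG}, and shallow water limits are derived formally in \cite{MG}. We know of no well-posedness theorem for \eqref{eq:odd} itself, even for small data and $g,\sigma>0$.

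More is known in the absence of boundaries. Fanelli, Granero-Belinch\'on and Scrobogna \cite{FGS} proved local well-posedness for incompressible odd fluids with variable density $\rho$. Fanelli and Vasseur \cite{FV} explained the structure behind that result. In the spirit of Bresch and Desjardins \cite{BD}, they paired the velocity $v$ with the \emph{effective velocity} $v-2\nu_0\nabla^\perp\log\rho$, where $\nu_0$ is their odd viscosity coefficient. The two fields solve transport equations with a common pressure, so they have the same regularity. Their difference then yields an extra derivative of $\rho$. Finally, Li, Li and Sun \cite{LLS} recently showed, by resonant averaging, that a large odd viscosity gives global regularity for the Navier--Stokes equations on the cubic three-torus.

\subsection{Contents of the paper}

Our starting point is to carry the idea of \cite{FV} over to a free surface, with the curvature in the role of the density gradient. As observed in \cite{AM}, $\d_s\vn$ is the angular velocity of the surface. It follows that the odd term is absent from the equation for the effective velocity
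\[
\vt+2\nu\kappa .
\]
The linearised form of this fact appears in \cite{ACG}. We use $\vt$ and $\vt+2\nu\kappa$ as the two unknowns, at the same level of regularity. The backward parabolic terms then cancel, and the remaining coupling is removed by a correction of the energy. This gives our first result, Theorem \ref{th:wp}: system \eqref{eq:odd} is locally well-posed for large data and all real $g$ and $\sigma$.

Our second result, Theorem \ref{th:life}, says that the lifespan of every smooth solution tends to infinity as $|\nu|\to\infty$, and that the surface stays almost frozen in the meantime. No flatness is assumed, so the fast oscillations take place on a curved background, where we cannot rule out three-wave resonances. We show instead that the resonant interactions are smoothing, and hence controlled by the conserved energy.

Several tools come from elsewhere. We use conformal coordinates as in \cite{Wu,HIT}, and the tangent angle as in \cite{AmM}. Weights depending on the number of derivatives appear in \cite{BDD}, and corrected energies in \cite{HIT}. The averaging argument follows the philosophy of \cite{Sch,BMN}.

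\medbreak
Section \ref{s:reform} contains the reformulation and the statements. The estimates are derived in Section \ref{s:est}, and the theorems are proved in Section \ref{s:proof}. An appendix lists the inequalities that we use.

\subsection*{Notation}

Functions of $\alpha\in\T=\R/2\pi\mathbb Z$ are real unless stated otherwise. We write $\d=\d_\alpha$, and $\|\cdot\|_r$ for the norm of $H^r(\T)$. The subspace of functions with zero mean is $H^r_0$, and $\d^{-1}$ is the primitive with zero mean. The Hilbert transform $H$ has symbol $-i\,{\rm sgn}\,k$. Thus $H$ is skew-adjoint, $H^2=-1$ on $H^r_0$, and $|D|=H\d$. We set
\[
\langle f,h\rangle_*=\int_\T f\,|D|h\,d\alpha,\qquad \|f\|_*^2=\langle f,f\rangle_* ,
\]
which defines a norm on $H^{1/2}/\R$.

\section{Reformulation and well-posedness in Sobolev spaces}\label{s:reform}

\subsection{Conformal description of the surface}

Let $z(t,\cdot)=x+iy$ map the half-plane $\{{\rm Im}\,\zeta<0\}$ conformally onto $\Omega(t)$, with $z-\zeta$ bounded and periodic. It is unique up to a real translation of $\zeta$. We parametrise $\Gamma(t)$ by $\alpha\mapsto z(t,\alpha)$.

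Call a complex function on $\T$ \emph{holomorphic} if it has no positive Fourier modes. Up to real constants, these are the functions $Hf+if$ with $f$ real. The function $\xi=\log\d z$ is holomorphic with zero mean. Hence $\theta$ has zero mean and $\xi=H\theta+i\theta$. Let $\psi=\phi\circ z$ on $\T$, and set
\begin{equation}\label{eq:def}
a=e^{-H\theta},\qquad u=\d\psi,\qquad m=a^2Hu,\qquad b=-Hm,\qquad \D=\d_t+b\,\d .
\end{equation}
Then $\d_s=a\d$, $\kappa=a\d\theta$, $\vt=au$ and $\vn=aHu$. In particular
\[
\d_s\vn=\Lambda\psi,\qquad\text{where}\qquad \Lambda=\d_s^2H .
\]

The function $\d_tz/\d z$ is holomorphic, and the kinematic condition says that its imaginary part is $m$. We fix the free translation so that its real part has zero mean. Then $\d_tz=(-b+im)\d z$, so $\D$ is the time derivative along the normal motion of the surface. Differentiating in $\alpha$ gives
\begin{equation}\label{eq:xi}
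\d_t\xi=\d(-b+im)+(-b+im)\,\d\xi .
\end{equation}
The imaginary part of \eqref{eq:xi} is $\D\theta=\d m+mH\d\theta=\Lambda\psi$. The real part is $\D a=a(\d b+m\d\theta)$, and it yields
\begin{equation}\label{eq:comm}
[\D,\d_s]=(m\,\d\theta)\,\d_s .
\end{equation}
Since $\D\psi=\d_t\phi+\vn^2$, system \eqref{eq:odd} becomes
\begin{equation}\label{eq:conf}
\left\{\begin{aligned}
&\D\theta=\Lambda\psi,\\
&\D\psi+2\nu\Lambda\psi=Q,
\end{aligned}\right.
\qquad\quad Q=\tfrac12a^2\big((Hu)^2-u^2\big)-gy+\sigma\kappa .
\end{equation}
We normalise $\psi$ to have zero mean and read the second equation modulo functions of time. The mean height is conserved, because $\int\vn\,ds=0$, and we take it to be zero. Then $y$ is the primitive of $a^{-1}\sin\theta$ such that $\int y\,a^{-1}\cos\theta\,d\alpha=0$. This makes sense for every $\theta\in H^1_0$, since $e^\xi$ has mean $1$. So \eqref{eq:conf} is a closed system for $Z=(\theta,\psi)$.

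Conversely, let $Z$ solve \eqref{eq:conf}. The two sides of \eqref{eq:xi} are holomorphic, have zero mean and have the same imaginary part, so they coincide. Thus $z=z_0+\int_0^t(-b+im)e^\xi\,dt'$ satisfies $\d z=e^\xi$. As long as this curve is embedded, $z$ is univalent by the argument principle, and we recover a solution of \eqref{eq:odd}. Embeddedness is open in $C^1$, so it persists for a short time. It plays no role in the analysis of \eqref{eq:conf}.

Finally, suppose that an embedded curve has tangent angle in $H^k$, $k\ge2$, as a function of arclength. The Kellogg--Warschawski theorem \cite[Theorem 3.6]{Pom} shows that $\alpha\mapsto s$ is a $C^k$ diffeomorphism, so $\theta\in H^k_0$. Hence the data considered below include all regular surfaces, whether they are graphs or not.

\subsection{Role of the effective velocity}

\subsubsection{A system with two velocities}

The same quantity $\Lambda\psi$ appears in both equations of \eqref{eq:conf}. Therefore
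\begin{equation}\label{eq:eff}
\D(\psi+2\nu\theta)=Q .
\end{equation}
We set $w=u+2\nu\,\d\theta$, so that $aw=\vt+2\nu\kappa$. The pair $U=(u,w)$ solves
\begin{equation}\label{eq:two}
\left\{\begin{aligned}
&\d_tu+\d(bu)+2\nu\,\d\big(a\,\d(aHu)\big)=\d Q,\\
&\d_tw+\d(bw)=\d Q,
\end{aligned}\right.
\qquad\quad \theta=\frac1{2\nu}\,\d^{-1}(w-u).
\end{equation}
As in \cite{FV}, the two velocities feel the same force, and their difference gives one more derivative of the remaining unknown.

For $U$ with zero mean, \eqref{eq:two} is equivalent to \eqref{eq:conf}. Indeed, \eqref{eq:two} gives $\d(\D\theta-\Lambda\psi)=0$, and $\Lambda\psi-b\d\theta=\d m+mH\d\theta+(Hm)\d\theta$ has zero mean.

\subsubsection{The final reformulated system}

We say that a map $F$ has \emph{order zero} if, for every integer $j\geq1$, it is Lipschitz from bounded subsets of $H^j_0\times H^j_0$ to $H^j$, and
\[
\|F(U)\|_j\le C_j(\|U\|_1)\,(1+\|U\|_j).
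\]
Sums, products and Hilbert transforms of such maps have order zero. By the appendix, so do $u$, $w$, $\d\theta$, $a^{\pm1}$, $\d a$, $\d y$, $m$ and $b$. From now on, $\tau=\sigma/(2\nu)$.

\begin{lemma}\label{l:quasi}
System \eqref{eq:two} can be written as
\begin{equation}\label{eq:final}
\d_tU+\mc L(U)U=F(U),
\end{equation}
where $F$ has order zero,
\[
\mc L(U)\begin{pmatrix}f\\h\end{pmatrix}=
\begin{pmatrix}
2\nu\,a^{-1}\d\big(a^3|D|f\big)+\beta_1\d f+(\beta_2\d+\beta_3|D|)h\\[2pt]
\beta_4\d h+(\beta_5\d+\beta_6|D|)f
\end{pmatrix},
\]
and
\[
\beta_1=b+2a^2u+\tau a,\quad \beta_2=-\tau a,\quad \beta_3=\beta_6=-m,\quad \beta_4=b-\tau a,\quad \beta_5=a^2(u+w)+\tau a .
\]
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo maps of order zero. We have
\begin{equation}\label{eq:b}
b=a^2u-[H,a^2]Hu ,
\end{equation}
and $\|[H,a^2]Hu\|_{j+1}\lesssim\|a^2\|_{j+1}\|u\|_1$ by \eqref{A:comm}. Hence $\d b\equiv a^2\d u$. Next,
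\[
\d Q\equiv m|D|u-a^2u\,\d u+\tau a\,\d(w-u).
\]
Finally, $\d(a\d(aHu))=a^{-1}\d(a^3|D|u)+\big((\d a)^2+a\d^2a\big)Hu$ and $2\nu\d^2a\equiv-a|D|(w-u)$. Therefore
\[
2\nu\,\d\big(a\,\d(aHu)\big)\equiv2\nu\,a^{-1}\d\big(a^3|D|u\big)-m|D|w+m|D|u .
\]
Insert these relations into \eqref{eq:two}. In the first equation, the two terms $m|D|u$ cancel.
\end{proof}

\subsection{Statement of the main results}

\begin{thm}\label{th:wp}
Let $\nu\ne0$, let $g,\sigma\in\R$ and let $k\ge4$ be an integer. For every $Z_0=(\theta_0,\psi_0)\in H^k_0\times H^k_0$, system \eqref{eq:conf} has a unique maximal solution
\[
Z\in C\big([0,T^*);H^k\big)\cap C^1\big([0,T^*);H^{k-2}\big),\qquad Z(0)=Z_0 .
\]
Moreover:
\begin{enumerate}[(i)]
\item $T^*$ has a positive lower bound depending only on $\nu$ and on an upper bound for $\|Z_0\|_4+|g|+|\sigma|$. In particular, if $T^*<\infty$, then $\|Z(t)\|_4\to\infty$ as $t\to T^*$, and $T^*$ does not depend on $k$.
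\item For $T<T^*$, the map $(Z_0,g,\sigma)\mapsto Z\in C([0,T];H^k)$ is defined and continuous in a neighbourhood of the given triple.
\end{enumerate}
\end{thm}

Item (ii) contains the zero surface tension limit, also when $g<0$. The next statement improves the lower bound in (i) when the odd viscosity is large.

\begin{thm}\label{th:life}
Fix $g,\sigma\in\R$, a datum $Z_0\in C^\infty(\T)^2$ with zero mean, and $\gamma\in(0,1)$. For all sufficiently large $|\nu|$, the lifespan of the solution satisfies
\[
T^*>T_\nu:=(\log|\nu|)^\gamma .
\]
In addition, for all $r\ge0$ and $\epsilon>0$, if $|\nu|$ is large enough, then
\[
\sup_{0\le t\le T_\nu}\|\theta(t)-\theta_0\|_r\le|\nu|^{-1+\epsilon}.
\]
\end{thm}

We do not claim that the logarithmic rate is optimal.

\section{\textsl{A priori} estimates}\label{s:est}

\subsection{Conservation of energy}

We first record two properties of $\Lambda$. It is skew-symmetric for $\langle\cdot,\cdot\rangle_*$, since
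\begin{equation}\label{eq:skew}
\langle\Lambda f,h\rangle_*=\int\d\big(a|D|f\big)\;a|D|h\;d\alpha .
\end{equation}
It is also invertible modulo constants. Indeed, this is true for $H$, and the inverse of $\d_s$ is
\begin{equation}\label{eq:inv}
f\mapsto\d^{-1}\big(a^{-1}(f-\bar f)\big),\qquad \bar f=\int fa^{-1}d\alpha\Big/\!\int a^{-1}d\alpha .
\end{equation}

\begin{lemma}\label{l:energy}
Smooth solutions of \eqref{eq:conf} conserve $\ \frac12\|\psi\|_*^2+\frac g2\int y^2\,dx+\sigma\int ds$.
\end{lemma}

\begin{proof}
The identity $2H(uHu)=(Hu)^2-u^2$ gives
\[
\int bu\,Hu\,d\alpha=\int m\,H(uHu)\,d\alpha=\frac12\int a^2\big((Hu)^2-u^2\big)Hu\,d\alpha .
\]
With \eqref{eq:skew} and $Hu\,d\alpha=\vn\,ds$, we obtain $\frac{d}{dt}\frac12\|\psi\|_*^2=\int(-gy+\sigma\kappa)\vn\,ds$. On the other hand, $\frac d{dt}\frac12\int y^2dx=\int y\vn\,ds$ and $\frac d{dt}\int ds=-\int\kappa\vn\,ds$.
\end{proof}

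\subsection{High frequency analysis}

In this subsection $\nu$ is fixed. Constants may depend on $\nu$ and on an upper bound for $|\sigma|$.

\begin{prop}\label{p:lin}
Let $j\ge1$ be an integer and $0\le\varepsilon\le1$. Let $U$ and $V$ belong to $C([0,T];H^{j+2})\cap C^1([0,T];H^j)$, and be smooth if $\varepsilon>0$. Assume that $U$ has zero mean and that, on $[0,T]$,
\[
\|U\|_1\le K_0,\qquad \|U\|_3+\|\d_tU\|_0\le K,\qquad \d_tV+\mc L(U)V+\varepsilon\d^4V=G .
\]
Then
\begin{equation}\label{est:lin}
\|V(t)\|_j\le C_0\,e^{Ct}\Big(\|V(0)\|_j+C\int_0^t\big(\|G\|_j+\|U\|_j\|V\|_2\big)\,dt'\Big),
\end{equation}
where $C_0=C_0(j,K_0)\geq1$ and $C=C(j,K_0,K)$. For $j=1$, the term $\|U\|_j\|V\|_2$ can be omitted.
\end{prop}

\begin{proof}
Write $V=(f,h)$, $f_j=\d^jf$ and $h_j=\d^jh$. Set $\Sigma=\|V\|_j+\|G\|_j+\|U\|_j\|V\|_2$, without the last term if $j=1$. The assumptions give
\[
\|a^{\pm1}\|_4+\|\beta_i\|_3+\|\d_ta\|_1+\|\d_t\beta_i\|_0\le C,\qquad \|a\|_{j+1}+\|\beta_i\|_j\le C(1+\|U\|_j).
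\]
We take $\varepsilon=0$ until the last step.

\paragraph*{Step 1: differentiating the equations.}
Let $\varrho=a^{2j+1}$. The second-order part of $\mc L(U)$ is $2\nu(a^2\d|D|+3a\,\d a\,|D|)$. After $j$ derivatives, the coefficient $3$ becomes $2j+3$. The other terms in Leibniz's formula are bounded by \eqref{A:GN}, or directly if $j=1$. We find
\begin{align*}
\d_tf_j+2\nu\varrho^{-1}\d\big(\varrho a^2|D|f_j\big)+\beta_1\d f_j+(\beta_2\d+\beta_3|D|)h_j&=R_1,\\
\d_th_j+\beta_4\d h_j+(\beta_5\d+\beta_6|D|)f_j&=R_2,\\
\d_tf_{j-1}+2\nu a^2|D|f_j&=R_3,
\end{align*}
with $\|R_i\|_0\le C\Sigma$. In particular $\|\d_th_j\|_{-1}\le C\Sigma$.

\paragraph*{Step 2: the weighted energy.}
Let $I=\frac12\int(\varrho f_j^2+h_j^2)$. The dispersive term contributes to $I'$ the quantity
\[
2\nu\int\varrho a^2\,\d f_j\,H\d f_j=-\nu\int\d f_j\,[H,\varrho a^2]\d f_j .
\]
By \eqref{A:comm} with $(r,q)=(1,2)$, this is $O(\|f_j\|_0^2)$. The terms with $\beta_1$ and $\beta_4$ are integrated by parts. In the terms with $\beta_2$ and $\beta_3$ we move the derivative onto $f_j$. Here we use that $[|D|,c]f=H(f\d c)+[H,c]\d f$ has $L^2$ norm at most $C\|c\|_2\|f\|_0$. The result is
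\[
I'=-2\nu\int a^2h_j\,(p_1\d-p_2|D|)f_j+O(\Sigma\|V\|_j),\qquad p_1=\frac{\beta_5-\varrho\beta_2}{2\nu a^2},\quad p_2=-\frac{\beta_6+\varrho\beta_3}{2\nu a^2}.
\]

\paragraph*{Step 3: removing the coupling.}
The integral above loses one derivative. To cancel it, set
\[
X=\int h_j\,(p_1H+p_2)f_{j-1}.
\]
When $\d_t$ falls on $h_j$, we use the duality between $H^{-1}$ and $H^1$. When it falls on $p_i$, we use $\|\d_tp_i\|_0\le C$ and $H^1\subset L^\infty$. Both contributions are $O(\Sigma\|V\|_j)$. When it falls on $f_{j-1}$, we use Step 1 and the identity
\[
H\big(a^2|D|f_j\big)=-a^2\d f_j+[H,a^2]|D|f_j ,
\]
whose last term is $O(\|f_j\|_0)$ in $L^2$. Thus
\[
X'=2\nu\int a^2h_j\,(p_1\d-p_2|D|)f_j+O(\Sigma\|V\|_j).
\]

\paragraph*{Step 4: conclusion.}
We have $|X|\le C(j,K_0)\|V\|_j\|V\|_{j-1}$. By interpolation, $E=I+X+C_1\|V\|_0^2$ is equivalent to $\|V\|_j^2$ for large $C_1$, with constants depending only on $j$ and $K_0$. Since $\|\mc L(U)V\|_{-1}\le C\|V\|_1$, the previous steps give $E'\le C\Sigma\|V\|_j$.

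If $\varepsilon>0$, we integrate by parts twice in each new term of $E'$. Their sum is at most
\[
-c\,\varepsilon\|\d^{j+2}V\|_0^2+C\varepsilon\|V\|_{j+2}\|V\|_{j+1}\le C\|V\|_j^2 ,
\]
with $c>0$. Gr\"onwall's lemma applied to $\sqrt E$ gives \eqref{est:lin}.
\end{proof}

\subsection{Estimates independent of the odd viscosity}

The constants of Proposition \ref{p:lin} depend on $\nu$. For Theorem \ref{th:life} we need bounds which do not. We obtain them by differentiating with $\Lambda$, so that the large term disappears exactly through \eqref{eq:skew}.

\begin{prop}\label{p:unif}
Let $|\nu|\ge1$ and let $n\ge2$ be an integer. Let $Z$ be a smooth solution of \eqref{eq:conf} with $\|\theta\|_5\le K$ and $1+\|\psi\|_5\le P$ on $[0,T]$. Then
\[
\|Z(t)\|_{2n+1/2}\le C\,P^{8n+3}\,e^{CP^2t}\qquad\text{on }[0,T],
\]
where $C$ depends only on $n$, $K$, $g$, $\sigma$ and $\|Z(0)\|_{2n+1/2}$.
\end{prop}

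\begin{proof}
Time derivatives are always expressed through \eqref{eq:conf}, so all the quantities below are functions of $Z$ and $\nu$.

\paragraph*{Step 1: counting derivatives.}
For an integer $d\ge0$, write $f=\Oo_d$ if, for all $r\ge0$ and all smooth $Z$,
\[
\|f\|_r\le C_r(\|Z\|_5)\,(1+\|Z\|_{r+d}),\qquad\text{uniformly in }|\nu|\ge1 .
\]
For instance, $a^{\pm1}$ and $y$ are $\Oo_0$, while $u$, $m$, $b$ and $\kappa$ are $\Oo_1$. Clearly $H\Oo_d=\Oo_d$ and $\d\Oo_d=\Oo_{d+1}$. Moreover,
\begin{align}
\Oo_e\,\Oo_d&=\Oo_l &&\text{if } e,d\le l,\ \ e+d\le l+4,\label{rule1}\\
\d^i[H,\Oo_e]\d^j\Oo_d&=\Oo_l &&\text{if } e+i+j\le l,\ \ d\le\max(l-1,4),\ \ e+i+j+d\le l+4.\label{rule2}
\end{align}
To see this, note that interpolation gives
\[
(1+\|Z\|_{r_1})(1+\|Z\|_{r_2})\le C(\|Z\|_5)(1+\|Z\|_{r_3})\quad\text{if } r_1,r_2\le\max(r_3,5),\ r_1+r_2\le r_3+5 .
\]
Then \eqref{rule1} follows from \eqref{A:prod}. For $r<1$, use the second inequality there and put the factor with the smaller index in $H^1$. Rule \eqref{rule2} follows from \eqref{A:comm} with $q=j$.

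The remainders in the final identities will be polynomials of degree at most $2$ in $\psi$. If such a polynomial is $\Oo_d$, so are its homogeneous parts, as one sees by evaluating it at $0$ and $\pm\psi$. Applying their bounds to $\psi/P$ gives
\begin{equation}\label{est:poly}
\|f\|_r\le C_r(K)\,P^2\,(1+\|Z\|_{r+d}).
\end{equation}

\paragraph*{Step 2: the fast unknown.}
Set $\Psi_1=\Lambda\psi-\tau\kappa$, $\Psi_n=\Lambda^{n-1}\Psi_1$ and $c=2a^2u+\tau a$. We claim that, for $n\geq1$,
\begin{equation}\label{eq:fast}
(\D+c\,\d+2\nu\Lambda)\Psi_n=\Oo_{2n}.
\end{equation}
With $Q_0=Q-\sigma\kappa$, we have $\D\psi+2\nu\Psi_1=Q_0$. Hence
\[
\D\Psi_1+2\nu\Lambda\Psi_1=\Lambda Q_0+[\D,\Lambda]\psi-\tau\D\kappa .
\]
By \eqref{eq:comm}, $\D\kappa=\d_s\Psi_1+\Oo_2$. Since $[\D,H]=-[H,b]\d$, formula \eqref{eq:comm} also gives
\[
[\D,\Lambda]\psi=-a^2\d^2\big(H(bu)-bHu\big)+\Oo_2 .
\]
Now $\d^2b=a^2\d^2u+\Oo_2$ by \eqref{eq:b}, and $[H,\Oo_1]\Oo_3=\Oo_2$ by \eqref{rule2}. Therefore
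\begin{align*}
[\D,\Lambda]\psi&=a^4\big((Hu)\,\d^2u-u\,H\d^2u\big)+\Oo_2,\\
\Lambda Q_0&=a^4\big(-(Hu)\,\d^2u-u\,H\d^2u\big)+\Oo_2 .
\end{align*}
Their sum is $-2a^2u\,\d\Psi_1+\Oo_2$. This proves \eqref{eq:fast} for $n=1$.

For the induction, \eqref{eq:comm} gives $[\D+c\d,\d_s]=\lambda\d_s$ with $\lambda=m\d\theta+c\,\d a/a-\d c=\Oo_2$. So, if $f=\Oo_d$ with $d\ge2$,
\[
[\D+c\d,\Lambda]f=\big(2\lambda\,\d_s^2+(\d_s\lambda)\d_s\big)Hf-\d_s^2[H,b+c]\d f=\Oo_{d+2}.
\]
Applying $\Lambda$ to \eqref{eq:fast} now gives the same statement for $n+1$. The rules also give, by induction,
\begin{equation}\label{eq:ell}
\Psi_n=a^{2n}H^n\d^{2n}\psi+\Oo_{2n-1}.
\end{equation}

\paragraph*{Step 3: the slow unknown.}
Let $\vartheta=\theta+\psi/(2\nu)$ and $l=2n\geq4$. By \eqref{eq:eff}, $\D\vartheta=Q/(2\nu)$. We apply $\d^l$ and use
\begin{align*}
[\d^l,b]\d\vartheta&=a^2\,\d\vartheta\,\d^{l+1}\psi+\Oo_l,\\
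\d^lQ&=mH\d^{l+1}\psi-a^2u\,\d^{l+1}\psi+\sigma a\,\d^{l+1}\vartheta-\tau a\,\d^{l+1}\psi+\Oo_l .
\end{align*}
This gives
\[
(\D-\tau a\d)\,\d^l\vartheta=a^2(q_1+q_2H)\d^{l+1}\psi+\Oo_l,\qquad q_1=-\d\vartheta-\frac{u+\tau a^{-1}}{2\nu},\quad q_2=\frac{Hu}{2\nu}.
\]
The first equation of \eqref{eq:conf} and \eqref{rule2} yield
\[
\d_t\d^{l-1}\theta=a^2H\d^{l+1}\psi+\Oo_l,\qquad \d_tH\d^{l-1}\theta=-a^2\d^{l+1}\psi+\Oo_l .
\]
Furthermore $q_i=\Oo_1$ and $\d_tq_i=\Oo_3$. The latter bound is uniform in $\nu$, because $u$ enters $q_i$ with the factor $1/\nu$. Consequently,
\begin{equation}\label{eq:slow}
(\D-\tau a\d)\,\Theta_n=\Oo_{2n},\qquad\text{where}\quad\Theta_n=\d^{2n}\vartheta+(q_1H-q_2)\d^{2n-1}\theta .
\end{equation}

\paragraph*{Step 4: closing the estimates.}
Let $Y=\|\Psi_n\|_*+\|\Theta_n\|_*$. Both $\Psi_n$ and $\Theta_n$ are affine in $\psi$, so \eqref{est:poly} applies to the remainders in \eqref{eq:fast}--\eqref{eq:slow}. By \eqref{eq:skew} and \eqref{A:transp},
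\[
Y'\le CP^2\big(1+Y+\|Z\|_{2n+1/2}\big).
\]
Next, use \eqref{eq:ell}, the definition of $\Theta_n$, and $\|f\|_{1/2}\lesssim\|f\|_*+\|f\|_0$. They give
\[
\|Z\|_{2n+1/2}\le CY+CP^2(1+\|Z\|_{2n}).
\]
Interpolating $H^{2n}$ between $L^2$ and $H^{2n+1/2}$, we get $\|Z\|_{2n+1/2}\le C(Y+P^{8n+3})$. As $Y(0)\le CP^2$, Gr\"onwall's lemma finishes the proof.
\end{proof}

\section{Proof of the main results}\label{s:proof}

We prove Theorem \ref{th:wp} for the equivalent system \eqref{eq:final}. Note that $Z\in H^k$ corresponds to $U\in H^{k-1}$.

\subsection{Proof of existence for smooth data}

Let $U_0$ be smooth with zero mean. For $0<\varepsilon\le1$, consider
\begin{equation}\label{eq:reg}
\d_tU+\varepsilon\d^4U=F(U)-\mc L(U)U,\qquad U(0)=U_0 .
\end{equation}
By \eqref{eq:two}, the right-hand side has zero mean. It is Lipschitz from bounded subsets of $H^j_0$ to $H^{j-2}$, for all $j\ge3$. The semigroup $e^{-\varepsilon t\d^4}$ maps $H^{j-2}_0$ to $H^j_0$ with norm $O((\varepsilon t)^{-1/2})$. The contraction principle thus gives a smooth solution, which exists as long as $\|U\|_4$ stays bounded.

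We now bound smooth solutions of \eqref{eq:reg} for $0\le\varepsilon\le1$. Put $j_0=4$ if $\varepsilon>0$, and $j_0=3$ if $\varepsilon=0$. Let
\[
K_0=\|U_0\|_1+1,\qquad R=2C_0(j_0,K_0)\,(1+\|U_0\|_{j_0}).
\]
As long as $\|U\|_{j_0}\le R$, the equation gives $\|U\|_3+\|\d_tU\|_0\le K$ for some $K=K(R)$. By interpolation, $\|U(t)-U_0\|_1\le2Kt^{2/3}$, which is at most $1$ for small $t$. Proposition \ref{p:lin}, with $V=U$ and $G=F(U)$, then yields
\[
\|U(t)\|_j\le C_0(j,K_0)\,e^{Ct}\Big(\|U_0\|_j+C\int_0^t(1+\|U\|_j)\,dt'\Big),\qquad j\ge3 .
\]
Taking $j=j_0$, a continuity argument shows that $\|U\|_{j_0}<R$ up to a time $T>0$ determined by $R$. Gr\"onwall's lemma then gives
\begin{equation}\label{est:tame}
\sup_{[0,T]}\|U\|_j\le C(j,R)\,(1+\|U_0\|_j)\qquad\text{for all }j\ge3 .
\end{equation}

These bounds do not depend on $\varepsilon>0$. By the Ascoli--Arzel\`a theorem, a subsequence converges as $\varepsilon\to0$ to a smooth solution of \eqref{eq:final}, on an interval determined by $\|U_0\|_4$. For this solution we may use \eqref{est:tame} with $j_0=3$, which controls $\|U\|_4$. Restarting finitely many times, we extend it up to a time $T$ which depends only on $\nu$ and on a bound for $\|U_0\|_3+|g|+|\sigma|$.

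\subsection{Stability and uniqueness}

Fix $j=k-1\ge3$. Let $U$ and $\widetilde U$ be solutions in $C([0,T];H^j)$, with parameters $(g,\sigma)$ and $(\tilde g,\tilde\sigma)$. The constants below depend on bounds for these solutions and parameters. Put $\Delta=|g-\tilde g|+|\sigma-\tilde\sigma|$. The difference $V=U-\widetilde U$ solves
\[
\d_tV+\mc L(U)V=G:=F(U)-\widetilde F(\widetilde U)-\big(\mc L(U)-\widetilde{\mc L}(\widetilde U)\big)\widetilde U .
\]
The map $F$ and the coefficients $a^2$, $a\d a$, $\beta_i$ have order zero, and are affine in $(g,\sigma)$. Hence \eqref{A:prod} gives
\[
\|G\|_1\lesssim\|V\|_1+\Delta,\qquad \|G\|_j\lesssim\|V\|_j+(\|V\|_1+\Delta)(1+\|\widetilde U\|_{j+2}).
\]
By Proposition \ref{p:lin} at the $H^1$ level, $\sup_{[0,T]}\|V\|_1\lesssim\|V(0)\|_1+\Delta$. This proves uniqueness. If both solutions are smooth and $T$ is as above, the same proposition at the $H^j$ level and \eqref{est:tame} give
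\begin{equation}\label{est:BS}
\sup_{[0,T]}\|U-\widetilde U\|_j\lesssim\|U_0-\widetilde U_0\|_j+\big(\|U_0-\widetilde U_0\|_1+\Delta\big)\big(1+\|\widetilde U_0\|_{j+2}\big).
\end{equation}

We conclude by the argument of Bona and Smith \cite{BS}. Let $U_0\in H^j_0\times H^j_0$, let $\Pi_n$ be the projection onto frequencies of size at most $n$, and let $U^n$ be the smooth solution with datum $\Pi_nU_0$. These solutions are bounded in $H^j$ on a common interval $[0,T]$ determined by $\|U_0\|_3$. Set $\epsilon_n=\|U_0-\Pi_nU_0\|_j$. For $n'\ge n$,
\[
\|\Pi_{n'}U_0-\Pi_nU_0\|_1\le n^{1-j}\epsilon_n,\qquad \|\Pi_nU_0\|_{j+2}\lesssim n^2 .
\]
As $j\geq3$, \eqref{est:BS} gives $\sup_{[0,T]}\|U^{n'}-U^n\|_j\lesssim\epsilon_n$. So $U^n$ converges in $C([0,T];H^j)$ to a solution $U$ with datum $U_0$. This proves existence and item (i) of Theorem \ref{th:wp}.

By passing to the limit, \eqref{est:BS} remains true when only $\widetilde U$ is smooth. Let $U_i$ be solutions whose data and parameters converge to those of $U$. Comparing both $U_i$ and $U$ with $U^n$, we get $\limsup_i\sup_{[0,T]}\|U_i-U\|_j\lesssim\epsilon_n$ for every $n$. This is continuity on $[0,T]$. Finitely many iterations give item (ii), and Theorem \ref{th:wp} is proved.

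\subsection{Improved lower bound for the lifespan}

Proposition \ref{p:unif} reduces Theorem \ref{th:life} to controlling $\|\theta\|_5$ and $\|\psi\|_5$. We do this by averaging over the fast oscillations.

\subsubsection{Resonances on a curved surface}

Let $\Lambda_0$ be the operator $\Lambda$ associated with the smooth function $\theta_0$. We call a trilinear form $\mc C(f_1,f_2,f_3)$ \emph{admissible} if it is a finite sum of integrals of expressions built from $\d f_1$, $\d f_2$, $\d f_3$ by means of products, $\d$, $H$ and multiplication by fixed smooth real functions.

\begin{lemma}\label{l:res}
Let $\mc C$ be symmetric and admissible. There exist $r$ and a symmetric trilinear form $\mc B$, bounded on $H^r/\R$, such that for all smooth $f$
\[
\big|\mc C(f,f,f)-3\mc B(\Lambda_0f,f,f)\big|\le C\|f\|_*^3 .
\]
\end{lemma}

\begin{proof}
We work with complex functions modulo constants. Below, $N$ denotes an arbitrarily large integer.

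\paragraph*{Step 1: the spectrum of $\Lambda_0$.}
The argument is similar to the classical one for Steklov eigenvalues \cite{Roz}. By \eqref{eq:skew} and \eqref{eq:inv}, $\Lambda_0^{-1}$ is compact, injective and skew-adjoint on $(H^{1/2}/\mathbb C,\|\cdot\|_*)$. Hence there is an orthonormal basis of smooth functions $e_j$ with
\[
\Lambda_0e_j=i\omega_je_j,\qquad\omega_j\in\R,\qquad|\omega_j|\to\infty,\qquad\omega_*:=\min_j|\omega_j|>0 .
\]
Let $\eta=\mu s\in\T$ be the arclength of the initial curve, rescaled to have period $2\pi$, and write $\alpha=A(\eta)$. Let $H_\eta$ be the Hilbert transform in the variable $\eta$. The kernel of $H-H_\eta$ is
\[
-\frac1\pi\,\d_{\eta'}\log\frac{\sin\big((A(\eta)-A(\eta'))/2\big)}{\sin\big((\eta-\eta')/2\big)},
\]
which is smooth. Thus $\Lambda_0=\mu^2\d_\eta^2H_\eta+S$, where $S$ has a smooth kernel and annihilates constants.

Since $Se_j=(i\omega_j)^{-N}S\Lambda_0^Ne_j$, we have $\|Se_j\|_r\lesssim|\omega_j|^{-N}$ for all $r$. In terms of Fourier coefficients in $\eta$, this means
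\[
\sum_{k\ne0}|k|^{2r}\,\big|\omega_j-\mu^2k|k|\big|^2\,|\hat e_j(k)|^2\lesssim|\omega_j|^{-2N}.
\]
Let $k(j)\ne0$ minimise $|\omega_j-\mu^2k|k||$. For every other $k\neq0$, this quantity is at least $\mu^2/2$. As $\sum|k||\hat e_j(k)|^2\approx1$, we deduce that $|\omega_j|\approx k(j)^2$ and
\begin{equation}\label{eq:spec}
\omega_j=\mu^2k(j)|k(j)|+O\big(|k(j)|^{-N}\big),\qquad \big\|e_j-c_je^{ik(j)\eta}\big\|_r\lesssim|k(j)|^{-N},
\end{equation}
with bounded $c_j$. Two orthonormal vectors cannot both be close to the same line. So $j\mapsto k(j)$ is injective outside a finite set, and $\sum_j|k(j)|^{-2}<\infty$.

\paragraph*{Step 2: resonant triples.}
Call $(j_1,j_2,j_3)$ \emph{resonant} if $|\omega_{j_1}+\omega_{j_2}+\omega_{j_3}|<\omega_*/2$. Write $k_i=k(j_i)$, ordered so that $|k_1|\ge|k_2|\ge|k_3|$. We claim that every resonant triple with $|k_1|$ large satisfies
\begin{equation}\label{eq:mismatch}
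|k_3|\gtrsim|k_1|^{1/2},\qquad|k_1+k_2+k_3|\gtrsim|k_1|^{1/2}.
\end{equation}
Assume $k_1>0$, the other case being symmetric. By \eqref{eq:spec},
\[
k_1^2+k_2|k_2|+k_3|k_3|=O(1),
\]
which forces $k_2<0$. If $k_2=-k_1$, then $\omega_{j_1}+\omega_{j_2}=O(k_1^{-N})$, and we would have $|\omega_{j_3}|<\omega_*$, which is impossible. So $k_1^2-k_2^2\ge k_1$. It follows that $k_3<0$ and $k_3^2\ge k_1/2$. Now $k_2^2+k_3^2=k_1^2+O(1)$, so $|k_2|\ge k_1/2$ and
\[
|k_2|+|k_3|-k_1=\frac{2|k_2||k_3|+O(1)}{k_1+|k_2|+|k_3|}\ge\frac{|k_3|}4 .
\]
This proves \eqref{eq:mismatch}.

\paragraph*{Step 3: decay of the resonant coefficients.}
In the variable $\eta$, the form $\mc C$ is built from products, $\d_\eta$, $H_\eta$, smooth coefficients and smooth kernels. Translating its three arguments by $h$ amounts to translating the coefficients and kernels by $-h$. Hence there is $d$, independent of $N$, such that
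\[
\big|\d_h^N\,\mc C\big(f_1(\cdot+h),f_2(\cdot+h),f_3(\cdot+h)\big)\big|\le C_N\|f_1\|_d\|f_2\|_d\|f_3\|_d\qquad\text{for all }N\geq0 .
\]
Taking exponentials as arguments, we obtain
\[
\big|\mc C(e^{ik_1\eta},e^{ik_2\eta},e^{ik_3\eta})\big|\le C_N|k_1|^{3d}\,|k_1+k_2+k_3|^{-N}.
\]
Let $\mc C_J=\mc C(e_{j_1},e_{j_2},e_{j_3})$ for $J=(j_1,j_2,j_3)$. The last bound, \eqref{eq:spec} and \eqref{eq:mismatch} show that $\mc C_J=O(|k_1|^{-N})$ on resonant triples, for every $N$. Hence $\sum_{J\text{ resonant}}|\mc C_J|<\infty$.

\paragraph*{Step 4: construction of $\mc B$.}
Let $f_j$ now denote the coordinates of $f$ in the basis $(e_j)$. Then $|f_j|\le|\omega_j|^{-N}\|\Lambda_0^Nf\|_*$, whereas $\|e_j\|_d\lesssim|k(j)|^d$. So the expansion of a smooth $f$ converges in $H^d$, and
\[
\mc B(f,f',f'')=\sum_{J\text{ non-resonant}}\frac{\mc C_J\,f_{j_1}f'_{j_2}f''_{j_3}}{i(\omega_{j_1}+\omega_{j_2}+\omega_{j_3})}
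\]
is bounded on $H^r/\mathbb C$ for large $r$. By symmetry,
\[
\mc C(f,f,f)-3\mc B(\Lambda_0f,f,f)=\sum_{J\text{ resonant}}\mc C_J\,f_{j_1}f_{j_2}f_{j_3}.
\]
By Step 3, this is $O(\|f\|_*^3)$. Replacing $\mc B$ by its real part ends the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:life}}

Choose $\delta>0$ with $\gamma(1+2\delta)<1$, and then an integer $n\ge3$ with $9/(8n)<\delta$. Let $T\le T_\nu$, $T<T^*$, be such that
\begin{equation}\label{eq:boot}
\|\theta-\theta_0\|_5\le1,\qquad1+\|\psi\|_5\le P:=T_\nu^\delta\qquad\text{on }[0,T].
\end{equation}
For large $|\nu|$, both inequalities are strict at $t=0$. We will show that they are strict on all of $[0,T]$. The constants below do not depend on $\nu$ or $T$, and $o(1)$ refers to $|\nu|\to\infty$, uniformly in $T$.

\paragraph*{Step 1: high regularity norms.}
We have $P^2T\le(\log|\nu|)^{\gamma(1+2\delta)}=o(\log|\nu|)$. So Proposition \ref{p:unif} gives, for each fixed $r$,
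\begin{equation}\label{est:high}
\sup_{[0,T]}\|Z\|_r\le|\nu|^{o(1)}.
\end{equation}

\paragraph*{Step 2: the surface barely moves.}
Write \eqref{eq:conf} as
\[
\d_t\theta=L(\theta)\psi,\qquad\d_t\psi=-2\nu\Lambda\psi+\mc N,
\]
where $L(\theta)\psi=\Lambda\psi+\d\theta\,H(a^2|D|\psi)$ and $\mc N=Q-bu$. Let $M(\theta)=L(\theta)\Lambda^{-1}$. By \eqref{eq:inv}, $M$ is a $C^1$ map from $H^2_0$ to the bounded operators $H^1/\R\to L^2$. Both $M$ and its differential $dM$ are bounded on bounded sets. The equations give
\[
\d_t\Big(\theta+\frac1{2\nu}M(\theta)\psi\Big)=\frac1{2\nu}\Big(M(\theta)\mc N+dM(\theta)[\d_t\theta]\,\psi\Big).
\]
By \eqref{eq:boot}, $\|\mc N\|_1\le CP^2$ and $\|\d_t\theta\|_2\le CP$. Therefore $\|\theta-\theta_0\|_0\le C|\nu|^{-1}P^2(1+T)$. We interpolate this bound with \eqref{est:high} at an arbitrarily high index. For each fixed $r$, we get
\begin{equation}\label{est:frozen}
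\sup_{[0,T]}\|\theta-\theta_0\|_r\le|\nu|^{-1+o(1)}.
\end{equation}
In addition, \eqref{eq:boot} bounds the last two terms of the energy in Lemma \ref{l:energy}. Hence
\begin{equation}\label{est:kin}
\sup_{[0,T]}\|\psi\|_*\le C .
\end{equation}

\paragraph*{Step 3: averaging.}
Let $\mc E=\frac12\|\Lambda^n\psi\|_*^2$. By \eqref{eq:skew}, the term $2\nu\Lambda\psi$ does not contribute to $\mc E'$. The function $\d_ta=-aH\d_t\theta$ is linear in $\psi$, and $\mc N$ is the sum of $\sigma\kappa-gy$ and a term quadratic in $\psi$. Thus
\[
\mc E'=\mc C_\theta(\psi,\psi,\psi)+(-1)^n\big\langle\psi,\Lambda^{2n}(\sigma\kappa-gy)\big\rangle_* .
\]
Here $\mc C_\theta$ is a symmetric admissible form, independent of $\nu$, whose coefficients are $a$ and $\d\theta$. The last term is bounded, by \eqref{est:frozen} and \eqref{est:kin}.

Let $\mc B$ be given by Lemma \ref{l:res} for $\mc C=\mc C_{\theta_0}$. Using \eqref{est:kin} again, we find
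\[
\frac d{dt}\Big(\mc E+\frac{\mc B(\psi,\psi,\psi)}{2\nu}\Big)\le C+(\mc C_\theta-\mc C_{\theta_0})(\psi,\psi,\psi)+3\mc B\big((\Lambda_0-\Lambda)\psi,\psi,\psi\big)+\frac3{2\nu}\mc B(\mc N,\psi,\psi).
\]
For some fixed $r$, the last three terms are bounded by
\[
C\big(\|\theta-\theta_0\|_r+|\nu|^{-1}\big)\big(1+\|\psi\|_r\big)^4 .
\]
This is $o(1)$ by \eqref{est:high} and \eqref{est:frozen}. So is $\mc B(\psi,\psi,\psi)/\nu$. We conclude that $\mc E\le CT_\nu$ on $[0,T]$.

\paragraph*{Step 4: end of the proof.}
By \eqref{eq:inv} and \eqref{est:frozen}, $\|\psi\|_{2n+1/2}\le C\|\Lambda^n\psi\|_*\le CT_\nu^{1/2}$. Interpolation with \eqref{est:kin} gives
\[
1+\|\psi\|_5\le C\,T_\nu^{9/(8n)}\le\tfrac12\,T_\nu^\delta
\]
for large $|\nu|$. By \eqref{est:frozen}, we also have $\|\theta-\theta_0\|_5\le\frac12$.

By continuity, \eqref{eq:boot} therefore holds for all $T\le T_\nu$ with $T<T^*$. Item (i) of Theorem \ref{th:wp} then implies $T^*>T_\nu$. Estimate \eqref{est:frozen} with $T=T_\nu$ is the second assertion of Theorem \ref{th:life}. \qed

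\appendix

\section{Appendix -- Product and commutator estimates}

We use the following classical inequalities on $\T$; see \cite[Chapter 2]{BCD} and \cite[Chapter 13]{Tay}. For products,
\begin{equation}\label{A:prod}
\|fh\|_r\lesssim\|f\|_1\|h\|_r+\|f\|_r\|h\|_1\quad(r\ge0),\qquad\|fh\|_r\lesssim\|f\|_1\|h\|_r\quad(|r|\le1).
\end{equation}
For integers $i,l\ge0$,
\begin{equation}\label{A:GN}
\|\d^if\,\d^lh\|_0\lesssim\|f\|_{L^\infty}\|h\|_{i+l}+\|f\|_{i+l}\|h\|_{L^\infty}.
\end{equation}
If $\Phi$ is smooth and $r\ge0$, then $\|\Phi(f)\|_r\le C(\|f\|_1)(1+\|f\|_r)$. For $r\ge1$, the map $f\mapsto\Phi(f)$ is smooth on $H^r$, with derivatives bounded on bounded sets.

The commutator with the Hilbert transform is smoothing. We include the short standard proof.

\begin{lemma}
For all $r,q\ge0$,
\begin{align}
\|[H,c]f\|_r&\lesssim\|c\|_{r+q}\,\|f\|_{1-q},\label{A:comm}\\
|\langle c\,\d f,f\rangle_*|&\lesssim\|c\|_2\,\|f\|_*^2 .\label{A:transp}
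\end{align}
\end{lemma}

\begin{proof}
The $k$-th Fourier coefficient of $[H,c]f$ is
\[
-i\sum_l({\rm sgn}\,k-{\rm sgn}\,l)\,\hat c(k-l)\hat f(l).
\]
In every non-zero term, $|k-l|=|k|+|l|$. Hence $\langle k\rangle^r\le\langle k-l\rangle^{r+q}\langle l\rangle^{-q}$, where $\langle k\rangle=(1+k^2)^{1/2}$. Since $\sum\langle l\rangle^{-q}|\hat f(l)|\lesssim\|f\|_{1-q}$, Young's inequality gives \eqref{A:comm}. Next, $\langle c\d f,f\rangle_*=-\frac12\int\d f\,[H,c]\d f$. So \eqref{A:transp} follows from \eqref{A:comm} with $(r,q)=(\frac12,\frac32)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ACG} A. G. Abanov, T. Can, S. Ganeshan: \emph{Odd surface waves in two-dimensional incompressible fluids}. SciPost Phys. 5 (2018), 010.

\bibitem{AM} A. G. Abanov, G. M. Monteiro: \emph{Free-surface variational principle for an incompressible fluid with odd viscosity}. Phys. Rev. Lett. 122 (2019); arXiv:1810.04501.

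\bibitem{AGG} D. Alonso-Or\'an, C. Garc\'ia, R. Granero-Belinch\'on: \emph{Traveling gravity-capillary waves with odd viscosity}. arXiv:2407.19743.

\bibitem{AmM} D. M. Ambrose, N. Masmoudi: \emph{The zero surface tension limit of two-dimensional water waves}. Comm. Pure Appl. Math. 58 (2005).

\bibitem{Avron} J. E. Avron: \emph{Odd viscosity}. J. Stat. Phys. 92 (1998), 543--557.

\bibitem{BMN} A. Babin, A. Mahalov, B. Nicolaenko: \emph{Regularity and integrability of 3D Euler and Navier--Stokes equations for rotating fluids}. Asymptot. Anal. 15 (1997).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin: \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BDD} S. Benzoni-Gavage, R. Danchin, S. Descombes: \emph{On the well-posedness for the Euler--Korteweg model in several space dimensions}. Indiana Univ. Math. J. 56 (2007).

\bibitem{BS} J. L. Bona, R. Smith: \emph{The initial-value problem for the Korteweg--de Vries equation}. Philos. Trans. Roy. Soc. London Ser. A 278 (1975).

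\bibitem{BD} D. Bresch, B. Desjardins: \emph{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}. Comm. Math. Phys. 238 (2003).

\bibitem{Ebin} D. G. Ebin: \emph{The equations of motion of a perfect fluid with free boundary are not well posed}. Comm. Partial Differential Equations 12 (1987).

\bibitem{FGS} F. Fanelli, R. Granero-Belinch\'on, S. Scrobogna: \emph{Well-posedness theory for non-homogeneous incompressible fluids with odd viscosity}. arXiv:2211.15768.

\bibitem{FV} F. Fanelli, A. F. Vasseur: \emph{Effective velocity and $L^\infty$-based well-posedness for incompressible fluids with odd viscosity}. arXiv preprint, January 2024.

\bibitem{GA} S. Ganeshan, A. G. Abanov: \emph{Odd viscosity in two-dimensional incompressible fluids}. Phys. Rev. Fluids 2 (2017), 094101.

\bibitem{GO} R. Granero-Belinch\'on, A. Ortega: \emph{On the motion of gravity-capillary waves with odd viscosity}. J. Nonlinear Sci. 32 (2022); arXiv:2103.01062.

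\bibitem{HIT} J. K. Hunter, M. Ifrim, D. Tataru: \emph{Two dimensional water waves in holomorphic coordinates}. Comm. Math. Phys. 346 (2016).

\bibitem{LLS} J. Li, Y. Li, H.-Y. Sun: \emph{Quantitative global regularity for Navier--Stokes equations with odd viscosity on the cubic three-torus}. arXiv:2611.12862.

\bibitem{LA} S. Liu, D. M. Ambrose: \emph{Well-posedness of a model equation for water waves in fluids with odd viscosity}. J. Dynam. Differential Equations (2023).

\bibitem{MG} G. M. Monteiro, S. Ganeshan: \emph{Non-linear shallow water dynamics with odd viscosity}. arXiv:2009.00118.

\bibitem{Pom} Ch. Pommerenke: \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem{Roz} G. V. Rozenblum: \emph{On the asymptotics of the eigenvalues of certain two-dimensional spectral problems}. Selecta Math. Soviet. 5 (1986).

\bibitem{Sch} S. Schochet: \emph{Fast singular limits of hyperbolic PDEs}. J. Differential Equations 114 (1994).

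\bibitem{Soni} V. Soni et al.: \emph{The odd free surface flows of a colloidal chiral fluid}. Nature Physics 15 (2019).

\bibitem{Tay} M. E. Taylor: \emph{Partial Differential Equations III. Nonlinear Equations}. Springer, 1996.

\bibitem{Wu} S. Wu: \emph{Well-posedness in Sobolev spaces of the full water wave problem in 2-D}. Invent. Math. 130 (1997).

\end{thebibliography}
}

\end{document}
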